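\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\dd}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\h}{{\mathscr H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\dg}{{\mathfrak D}}
\newcommand{\Li}{{\rm Lip}}
\newcommand{\ri}{{\rm i}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\D}{\Delta}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{\blacksquare}
\newtheorem{thm}{\hspace{\parindent}Theorem}[section]
\newtheorem{cor}[thm]{\hspace{\parindent}Corollary}
\newtheorem{lem}[thm]{\hspace{\parindent}Lemma}
\numberwithin{equation}{section}

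\begin{document}

\title{Lipschitz functions of perturbed commuting contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Lipschitz function analytic in the bidisk is Lipschitz in the Schatten--von Neumann norm of $\bS_p$, $1<p<\infty$, on arbitrary pairs of commuting contractions. This was known for functions in the Besov class $B^1_{\infty1}$. We also treat quasicommutators and pairs of commuting dissipative operators. Then we turn to tuples that need not have a unitary dilation. We obtain operator Lipschitz and operator H\"older estimates for triples of commuting contractions. Finally, we show that any number of commuting contractive matrices satisfy von Neumann's inequality in the normalized $\bS_p$ norm, $p<\infty$, with a constant independent of the size of the matrices and of the degree of the polynomial.
\end{abstract}

\maketitle

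\begin{center}
{\Large Contents}
\end{center}

{\footnotesize
\begin{enumerate}
\item[1.] Introduction \dotfill\pageref{intr}
\item[2.] Preliminaries \dotfill\pageref{prel}
\item[3.] The case when one of the pairs is unitary \dotfill\pageref{half}
\item[4.] Splitting block matrices \dotfill\pageref{spl}
\item[5.] Lipschitz functions of pairs of contractions \dotfill\pageref{pairs}
\item[6.] Commuting dissipative operators \dotfill\pageref{diss}
\item[7.] Triples of contractions \dotfill\pageref{trip}
\item[8.] Von Neumann's inequality in Schatten--von Neumann norms \dotfill\pageref{vn}
\item[] References \dotfill\pageref{bibl}
\end{enumerate}}

\section{\bf Introduction}
\label{intr}

A Lipschitz function need not act in a Lipschitz manner on self-adjoint operators if distances are measured in the operator norm or in the trace norm, see \cite{F} and \cite{Pe2}. Membership in the Besov class $B^1_{\infty1}$ is sufficient \cite{Pe2}. In the classes $\bS_p$ with $1<p<\infty$, no additional smoothness is needed; this is the theorem of Potapov and Sukochev \cite{PS}. In \cite{KPSS} it was extended in two directions: to Lipschitz functions of several commuting self-adjoint operators, and to analytic Lipschitz functions of one contraction.

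The next case is that of pairs $T=(T_1,T_2)$ and $R=(R_1,R_2)$ of commuting contractions. Peller \cite{Pe5} proved that
\begin{equation}
\label{goal}
\|f(T_1,T_2)-f(R_1,R_2)\|_{\bS_p}\le\const\max_{j}\|T_j-R_j\|_{\bS_p},\quad1\le p\le\infty,
\end{equation}
for analytic functions $f$ in $B^1_{\infty1}(\T^2)$. Analogs for commuting dissipative operators were found in \cite{AP3}. These papers leave open the following problem.

\medskip

{\it Let $1<p<\infty$. Does \eqref{goal} hold for all Lipschitz functions analytic in the bidisk?}

\medskip

The case $p=2$ is easy, because every bounded function is a Schur multiplier of $\bS_2$. For other $p$ we know only of partial results. We refer to the section on open problems in \cite{BCGP}, where doubly commuting pairs are considered under the extra assumption that some of the contractions are strict.

We show that the answer is affirmative, with no restrictions on the pairs. Scalar pairs show that the Lipschitz condition is also necessary.

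Let us indicate the difficulty. One would like to write $f(z)-f(w)=\sum_j(z_j-w_j)g_j(z,w)$ and integrate $g_j$ against the semi-spectral measures of $T$ and $R$. For this the functions $g_j$ must be both analytic and Schur multipliers of $\bS_p$. In one variable the divided difference has both properties. In two variables the multipliers that serve for normal operators are not analytic.

Our starting point is a device of Aleksandrov and Peller \cite[\S\,5]{AP2}, see also \cite{Pe4}. They write a difference of functions of dissipative operators as an integral over a quadrant, and split it with the weights $\xi/(\xi+\eta)$ and $\eta/(\xi+\eta)$. Each weight vanishes on one side of the quadrant. We apply such weights {\it to the operator $Q$ in the quasicommutator $f(T)Q-Qf(R)$} rather than to the function. In a suitable model, $Q$ is a block matrix indexed by a quadrant. After subtracting a Hankel matrix, we split it in two parts. Each part can be continued by zero across one side, and this makes one of the pairs unitary. On the Hankel matrix the problem reduces to a family of problems in one variable.

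In \S\,\ref{half} we deal with the case of one unitary pair. The splitting is constructed in \S\,\ref{spl}. The main result, Theorem \ref{main}, is proved in \S\,\ref{pairs}, and \S\,\ref{diss} carries it over to dissipative operators.

The last two sections concern three or more contractions. Here von Neumann's inequality fails \cite{V}, and so unitary dilations need not exist. In \S\,\ref{trip} we combine \cite{Pe5} with a factorization used by Hartz \cite{H} to get Lipschitz and H\"older estimates in the operator norm for triples.

In \S\,\ref{vn} we prove that $d$ commuting contractions on $\C^N$ satisfy
$$
N^{-1/p}\|f(T_1,\dots,T_d)\|_{\bS_p}\le(Cp^2)^d\|f\|_\infty,\quad1\le p<\infty.
$$
The published bounds for the operator norm contain a power of $\log N$ (Daher, see \cite[Ch.~4]{Pi}) or of $\log\deg f$ \cite{H}. We do not know whether Theorem \ref{main} holds for $d\ge3$; we obtain this only for perturbations that commute with the unperturbed tuple.

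The known results on which we rely are collected in \S\,\ref{prel}.

\section{\bf Preliminaries}
\label{prel}

{\bf 2.1. Notation.} Hilbert spaces are separable. We write $\|\cdot\|_p$ for the norm of $\bS_p$ and $\|f\|_\infty$ for the supremum norm of a function. In \S\S\,\ref{prel}--\ref{diss} we assume that $1<p<\infty$, and $c_p$ denotes various constants that depend only on $p$. Recall that $\|\cdot\|_p$ is lower semicontinuous in the weak operator topology.

For $f$ analytic in $\dd^d$ or in $\C_+^d$, put $\|f\|_\Li\df\sum_j\|\partial_jf\|_\infty$. By And\^o's theorem \cite{An}, every pair $T$ of commuting contractions on $\h$ has a dilation to a pair $U$ of commuting unitary operators, i.e., $f(T)=P_\h f(U)|\h$ for polynomials $f$. Thus $f(T)$ is defined for $f$ in the bidisk algebra, and $\|f(T)\|\le\|f\|_\infty$.

\medskip

{\bf 2.2. Commuting unitary operators.} We need the following theorem of \cite{KPSS}. {\it If $f$ has Lipschitz constant $1$ on $\R^n$, and $A$ and $B$ are $n$-tuples of commuting bounded self-adjoint operators, then $\|f(A)-f(B)\|_p\le c_{p,n}\max_j\|A_j-B_j\|_p$.} Here are two standard consequences.

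\begin{lem}
\label{kpss}
Let $U$ and $V$ be pairs of commuting unitary operators and let $Q$ be bounded. If $f$ has Lipschitz constant at most $1$ on $\T^2$, then
$$
\|f(U)Q-Qf(V)\|_p\le c_p\max_j\|U_jQ-QV_j\|_p.
$$
\end{lem}

\Pf Put $N_j=U_j\oplus V_j$ and $X=\left(\begin{smallmatrix}0&Q\\Q^*&0\end{smallmatrix}\right)$. Then
$$
\|e^{\ri tX}N_je^{-\ri tX}-N_j\|_p\le|t|\,\|N_jX-XN_j\|_p\le2|t|\,\|U_jQ-QV_j\|_p.
$$
Extend $f$ to a Lipschitz function on $\R^4$ and apply the theorem to the real and imaginary parts of $N_j$ and $e^{\ri tX}N_je^{-\ri tX}$. It remains to divide by $t$ and let $t\to0$. $\bl$

\medskip

For a Laurent polynomial $g$, the divided difference $(\dg g)(\zeta,\eta)\df(g(\zeta)-g(\eta))/(\zeta-\eta)$ is a Laurent polynomial. Given unitary operators $U$ and $V$, we obtain a transformer $(\dg g)(U,V)$ by substituting left multiplication by $U$ for $\zeta$ and right multiplication by $V$ for $\eta$.

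\begin{lem}
\label{dd}
If $g$ has Lipschitz constant at most $1$ on $\T$, then $(\dg g)(U,V)$ has norm at most $c_p$ on $\bS_p$.
\end{lem}

\Pf By the mean ergodic theorem, each $Z\in\bS_p$ equals $Z_0+Z_1$, where $UZ_0=Z_0V$, $\|Z_0\|_p\le\|Z\|_p$, and $Z_1$ is a limit in $\bS_p$ of operators $UY-YV$. The transformer takes $Z_0$ to $g'(U)Z_0$ and $UY-YV$ to $g(U)Y-Yg(V)$. Now use Lemma \ref{kpss}. $\bl$

\medskip

The space $\bS_p$ has the UMD property \cite{Bo}. Hence, the vector-valued Mikhlin theorem \cite{Mc} and the transference principle \cite{BGM} give the following fact. {\it Let $M(\theta)=\int_{\R^2}g(x)e^{\ri x\cdot\theta}dx$ be a Schwartz function such that $|\partial^\gamma M(\theta)|\le|\theta|^{-|\gamma|}$ for $|\gamma|\le3$. Then $\|\int g(x)\rho(x)\,dx\|\le c_p$ for every strongly continuous isometric representation $\rho$ of $\R^2$ on $\bS_p$.}

\begin{lem}
\label{mik}
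Let $U$ and $V$ be pairs of commuting unitary operators and let ${\bf U}_jZ\df U_jZV_j^*$. Suppose that $\mu\in C^\infty(\T^2)$ and
$$
|\partial_\theta^\gamma\mu(e^{\ri\theta})|\le\dist(\theta,2\pi\Z^2)^{-|\gamma|},\quad|\gamma|\le3.
$$
Then $\mu({\bf U})\df\sum_{\alpha\in\Z^2}\hat\mu(\alpha){\bf U}^\alpha$ has norm at most $c_p$ on $\bS_p$.
\end{lem}

\Pf Fix $\chi\in C_c^\infty\big((-\frac{3\pi}2,\frac{3\pi}2)^2\big)$ whose translates by $2\pi\Z^2$ sum to $1$. Up to an absolute constant, $M(\theta)=\chi(\theta)\mu(e^{\ri\theta})$ satisfies the above condition. Write $U_j=e^{\ri A_j}$ and $V_j=e^{\ri B_j}$, where $A$ and $B$ are pairs of commuting self-adjoint operators with spectra in $[-\pi,\pi]$. On $[-2\pi,2\pi]^2$ we have $\mu(e^{\ri\theta})=\sum_\nu M(\theta-2\pi\nu)$, where $\nu$ ranges over $\{-1,0,1\}^2$. By the spectral theorem on $\bS_2$,
$$
\mu({\bf U})Z=\sum_\nu\int_{\R^2}g(x)e^{-2\pi\ri x\cdot\nu}e^{\ri x\cdot A}Ze^{-\ri x\cdot B}\,dx
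$$
for $Z$ of finite rank. The fact just quoted applies to each of the nine terms. $\bl$

\medskip

{\bf 2.3. Block Hankel matrices.} Let $W_0(\zeta)=1+\zeta$. For $k\ge1$, let $W_k$ be the polynomial whose coefficients equal $1$ at $2^k$, vanish outside $(2^{k-1},2^{k+1})$, and are linear on $[2^{k-1},2^k]$ and on $[2^k,2^{k+1}]$. Then $\|W_k\|_{L^1}\le2$ and $\sum_k\widehat W_k(s)=1$ for $s\ge0$.

With a sequence of operators $y=\{y_s\}_{s\ge0}$ we associate the Hankel matrix $\Gamma_y\df\{y_{m+n}\}_{m,n\ge0}$ and the polynomials $(W_k*y)(\zeta)\df\sum_s\widehat W_k(s)y_s\zeta^s$. Peller's theorem (\cite{Pe1}, \cite[Ch.~6, \S\,9]{Pe3}) says that
\begin{equation}
\label{pel}
c_p^{-1}\|\Gamma_y\|_p^p\le\sum_{k\ge0}2^k\|W_k*y\|^p_{L^p(\T,\bS_p)}\le c_p\|\Gamma_y\|_p^p.
\end{equation}
If $G(\la)=\sum_iG_i\la^i$ is a polynomial whose coefficients are transformers, we put $(G\cdot y)_s\df\sum_iG_iy_{s+i}$. Clearly, $(FG)\cdot y=F\cdot(G\cdot y)$.

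\begin{lem}
\label{toe}
If $G(\la)$ is a contraction on $\bS_p$ for all $\la\in\T$, then $\|\Gamma_{G\cdot y}\|_p\le c_p\|\Gamma_y\|_p$.
\end{lem}

\Pf Multiplication by $G(\bar\zeta)$ does not raise frequencies. Therefore
$$
W_k*(G\cdot y)=\sum_{l\ge k-1}W_k*\big(G(\bar\zeta)(W_l*y)\big),
$$
and so
$$
2^{k/p}\|W_k*(G\cdot y)\|_{L^p}\le2\sum_{l\ge k-1}2^{(k-l)/p}\,2^{l/p}\|W_l*y\|_{L^p}.
$$
It remains to use Young's inequality and \eqref{pel}. $\bl$

\section{\bf The case when one of the pairs is unitary}
\label{half}

In this section we lift $Q$ to a unitary dilation while keeping control of its quasicommutators in $\bS_p$.

\begin{thm}
\label{one}
Let $T$ and $V$ be pairs of commuting contractions, one of which consists of unitary operators. Then for every bounded $Q$ and every polynomial $f$,
$$
\|f(T)Q-Qf(V)\|_p\le c_p\|f\|_\Li\max_j\|T_jQ-QV_j\|_p.
$$
\end{thm}

We need two lemmas. Fix a nonnegative function $\varphi\in C_c^\infty(0,1)$ with integral $1$. For $t\in(0,1)$, write $t_1=t$ and $t_2=1-t$. Put
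$$
k_j(u)\df\int_0^1\frac{t_j\varphi(t)\,dt}{t_1u_1+t_2u_2},\quad\operatorname{Re}u_1>0,\ \operatorname{Re}u_2>0,
$$
and $K_{j,r}(z)\df k_j(1-rz_1,1-rz_2)$ for $0<r<1$. Note that $u_1k_1+u_2k_2=1$ and that $K_{j,r}$ is analytic near the closed bidisk.

\begin{lem}
\label{ker}
For $j,l\in\{1,2\}$, the function $(1-z_l)K_{j,r}(z)$ satisfies the hypothesis of Lemma \ref{mik} up to a constant factor that does not depend on $r$.
\end{lem}

\Pf Let $|u|=\max_j|u_j|$. We claim that $|\partial^\gamma k_j(u)|\le C_\gamma|u|^{-N}$, where $N=1+|\gamma|$. By homogeneity, we may assume that $|u|=1$. We have $\partial^\gamma k_j(u)=\int\psi\,\ell^{-N}dt$, where $\ell(t)=t_1u_1+t_2u_2$ and $\psi\in C_c^\infty(0,1)$ does not depend on $u$.

If $|u_1-u_2|\le\frac12$, then $|\ell|\ge\frac12$ and the claim follows. Otherwise we integrate by parts $N$ times and get the bound $2^N\int|\psi^{(N)}|\,|\log\ell|\,dt$. This is bounded uniformly in $u$. Indeed, $|\arg\ell|\le\pi/2$ and $\frac12|t-t_0|\le|\ell(t)|\le1$, where $t_0$ minimizes $|\ell|$ on $[0,1]$.

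Now let $z=e^{\ri\theta}$ and $u_i=1-rz_i$. Then $|u|\le2$ and $|1-z_i|\le2|u|$. By the chain rule and the Leibniz rule, $|\partial_\theta^\gamma((1-z_l)K_{j,r})|\le C_\gamma'|u|^{-|\gamma|}$. Finally, $\dist(\theta,2\pi\Z^2)\le\const|u|$. $\bl$

\medskip

Denote by $\|\cdot\|_W$ the sum of the moduli of the Taylor coefficients.

\begin{lem}
\label{abel}
Let $e_r\df(1-r)(K_{1,r}+K_{2,r})$. Then
$$
r\sum_j(1-z_j)K_{j,r}=1-e_r\quad\mbox{and}\quad\lim_{r\to1}\|(1-z_l)e_r\|_W=0,\quad l=1,2.
$$
\end{lem}

\Pf The identity follows from $r(1-z_j)=(1-rz_j)-(1-r)$. Next, $e_r=\int e_{r,t}\varphi(t)\,dt$, where $e_{r,t}=(1-r)\sum_{n\ge0}r^nL^n$ and $L=t_1z_1+t_2z_2$. Since $\|e_{r,t}\|_W=1$, it suffices by dominated convergence to consider a fixed $t$.

We have $1-z_1=(1-L)+t_2(z_2-z_1)$, and similarly for $1-z_2$. The function $(1-L)e_{r,t}=(1-r)(1-Le_{r,t})$ has norm at most $2(1-r)$. The binomial distribution is unimodal, and so
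$$
\|(z_2-z_1)L^n\|_W=2\max_k\binom nkt_1^kt_2^{n-k}\to0\quad\mbox{as}\quad n\to\infty.
$$
Hence, $\|(z_2-z_1)e_{r,t}\|_W\to0$ as $r\to1$. $\bl$

\medskip

{\bf Proof of Theorem \ref{one}.} Passing to adjoints if necessary, we may assume that $V$ is unitary. Let $U$ be a unitary dilation of the pair $T$, which acts on $\h$. Put ${\bf T}_jZ=T_jZV_j^*$, ${\bf U}_jZ=U_jZV_j^*$, and $\e=\max_j\|T_jQ-QV_j\|_p$. The operators $Y_j=(I-{\bf T}_j)Q$ satisfy $\|Y_j\|_p\le\e$. We regard them as operators into the dilation space and define
$$
\widetilde Q_r\df\sum_jK_{j,r}({\bf U})Y_j.
$$
By Lemmas \ref{mik} and \ref{ker},
$$
\|U_l\widetilde Q_r-\widetilde Q_rV_l\|_p=\|(I-{\bf U}_l)\widetilde Q_r\|_p\le c_p\e.
$$
Since $K_{j,r}$ is analytic, we have $P_\h g(U)\widetilde Q_r=g(T)Q_r$ for all polynomials $g$, where $Q_r=\sum_jK_{j,r}({\bf T})Y_j$. Thus by Lemma \ref{kpss},
$$
\|f(T)Q_r-Q_rf(V)\|_p\le\|f(U)\widetilde Q_r-\widetilde Q_rf(V)\|_p\le c_p\|f\|_\Li\,\e.
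$$
By Lemma \ref{abel}, $rQ_r=Q-Z_r$, where $Z_r=e_r({\bf T})Q$ and $\|T_lZ_r-Z_rV_l\|\to0$ as $r\to1$. Since $f$ is a polynomial, it follows that $\|f(T)Z_r-Z_rf(V)\|\to0$. We can now let $r\to1$. $\bl$

\section{\bf Splitting block matrices}
\label{spl}

In this section we construct the splitting described in the Introduction.

\medskip

{\bf Definition.} Operator pencils $\tau_j(\la)=a_j+\la b_j$, $j=1,2$, on a Hilbert space $E$ are called {\it complementary} if they are unitary for $\la\in\T$ and $\tau_1(\la)\tau_2(\la)=\tau_2(\la)\tau_1(\la)=\la I$.

\medskip

Fix complementary pencils $\tau_j$ on $E$ and $\tau_j'(\la)=a_j'+\la b_j'$ on $E'$. Their coefficients are contractions. Let $S$ be the unilateral shift, let ${\mathcal S}$ be the bilateral shift, and let $P_+$ be the projection from $\ell^2(\Z)$ onto $\ell^2(\Z_+)$. Put
\begin{equation}
\label{mod}
T_j\df a_j+b_jS^*\ \mbox{ on }\ \ell^2(\Z_+,E),\qquad R_j\df a_j'+b_j'S\ \mbox{ on }\ \ell^2(\Z_+,E').
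\end{equation}
The operators $U_j\df a_j+b_j{\mathcal S}^*$ and $V_j\df a_j'+b_j'{\mathcal S}$ form two pairs of commuting unitary operators, and
\begin{equation}
\label{ext}
P_+U_j=T_jP_+,\qquad V_j\big|\ell^2(\Z_+,E')=R_j.
\end{equation}
Thus $T$ and $R$ are pairs of commuting contractions, $T_1T_2=S^*$, and $R_1R_2=S$. For a block matrix $Z=\{Z_{mn}\}_{m,n\ge0}$, put $\D_jZ\df T_jZ-ZR_j$, i.e.,
\begin{equation}
\label{ent}
(\D_jZ)_{mn}=a_jZ_{mn}-Z_{mn}a_j'+b_jZ_{m+1,n}-Z_{m,n+1}b_j'.
\end{equation}
We say that $Z$ {\it decays} if $\|Z_{mn}\|\le\const q^{m+n}$ for some $q<1$. Such a matrix is bounded, but its entries need not be compact.

\begin{thm}
\label{split}
Suppose that $Q$ decays and $\e\df\max_j\|\D_jQ\|_p<\infty$. Then $Q=H+Q'+Q''$, where all three matrices decay, $H$ is a Hankel matrix, and
$$
\|\D_jH\|_p+\|T_jQ'P_+-Q'P_+V_j\|_p+\|U_jQ''-Q''R_j\|_p\le c_p\e,\quad j=1,2.
$$
\end{thm}

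For a subset $\Omega$ of $\Z$, consider the transformers
$$
(\cA_\Omega Z)_{mn}\df\frac1{m+n+1}\sum_{k\in\Omega,\ -n\le k\le m}Z_{m-k,n+k},\qquad
(\cM Z)_{mn}\df\frac m{m+n+1}Z_{mn}.
$$
Note that $\cP\df\cA_\Z$ is the averaging projection onto the Hankel matrices. Its boundedness on $\bS_p$ is due to Peller, see \cite[Ch.~6]{Pe3}.

\begin{lem}
\label{av}
The transformers $\cA_\Omega$ and $\cM$ have norm at most $c_p$ on $\bS_p$.
\end{lem}

\Pf For $l\ge0$, let $P_l$ be the projection onto the coordinates $m$ with $2^l\le m+1<2^{l+1}$. We call $P_lZP_{l'}$ the block of {\it offset} $l-l'$ and {\it level} $\max(l,l')$. Let $\Pi_uZ$ be the sum of the blocks of offset $u$. Then $\Pi_u$ is a contraction on $\bS_p$, and $\|\Pi_uZ\|_p^p$ is the sum of the $p$th powers of the norms of these blocks.

On a block of level $M$ we have $2^M\le m+n+1<2^{M+2}$. Since $(m+n+1)^{-1}=\int_0^1t^mt^ndt$, entrywise multiplication of this block by $(m+n+1)^{-1}$ has norm at most $2^{-M}$ on each $\bS_q$, $1\le q\le\infty$.

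Consider the part of $\cA_\Omega$ that acts from the block of offset $u$ and level $N$ to the block of offset $v$ and level $M$. It vanishes unless $|M-N|\le1$. Fewer than $2^{M+2}$ values of $k$ contribute to it, and each shift is a contraction. Hence, its norm on each $\bS_q$ is at most $4$.

On $\bS_2$ this part acts separately on each antidiagonal. It does so by a scalar matrix with at most $2^{M-|v|}$ rows, at most $2^{N-|u|}$ columns, and entries at most $2^{-M}$. So its norm on $\bS_2$ is at most $2\cdot2^{-(|u|+|v|)/2}$. Interpolating and summing over $M-N\in\{-1,0,1\}$, we obtain
$$
\|\Pi_v\cA_\Omega\Pi_u\|_{\bS_p\to\bS_p}\le12\cdot2^{-\vartheta(|u|+|v|)},\quad\vartheta=\min\{1/p,1-1/p\}.
$$
This is summable over $u$ and $v$.

The same estimate for $(m+n+1)^{-1}$ shows that $\|\cM\Pi_u\|\le2^{1-|u|}$ for $u<0$ and $\|(I-\cM)\Pi_u\|\le2^{1-u}$ for $u\ge0$. Thus $\cM$ differs by a transformer of norm at most $6$ from the triangular truncation $\sum_{u\ge0}\Pi_u$. The latter is bounded on $\bS_p$ by Matsaev's theorem, see \cite{GK}. $\bl$

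\medskip

{\bf Proof of Theorem \ref{split}.} Put
$$
H\df\cP Q,\quad Q^0\df Q-H,\quad Q''\df\cM Q^0,\quad Q'\df Q^0-Q''.
$$
These matrices decay. If $B_{mn}\df(m+n+1)^{-1}Q^0_{mn}$, then
\begin{equation}
\label{wts}
Q''_{mn}=mB_{mn},\qquad Q'_{mn}=(n+1)B_{mn}.
\end{equation}
Let $X\df S^*Q-QS=T_1\D_2Q+(\D_1Q)R_2$ and $Y\df SX$. Then $\|Y\|_p=\|X\|_p\le2\e$.

We first estimate $B$. Fix $s$ and let $y_i=Y_{i,s-i}$. Then $y_0=0$ and $y_i=Q_{i,s-i}-Q_{i-1,s-i+1}$ for $1\le i\le s$. Hence, $Q_{m,s-m}=Q_{0s}+\sum_{i\le m}y_i$. Subtracting the mean over $m$, we get
\begin{equation}
\label{poi}
Q^0_{m,s-m}=\sum_{i=0}^s\frac i{s+1}\,y_i-\sum_{i=m+1}^sy_i.
\end{equation}
In other words, $B=\cP\cM Y-\cA_\Omega Y$ with $\Omega=\{k:k<0\}$. By Lemma \ref{av}, $\|B\|_p\le c_p\e$.

Next, we estimate $\D_jH$. The entries of $Q^0$ on each antidiagonal sum to zero. Together with \eqref{poi} this gives
$$
\sum_{m+n=s}Q^0_{m,n+1}=-Q^0_{s+1,0}=-\sum_{m+n=s}(S^*\cM Y)_{mn}.
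$$
Thus $F\df\cP(Q^0S)=-\cP(S^*\cM Y)$, and $\|F\|_p\le c_p\e$. Since $S^*H=HS$, we have $\cP(S^*Q^0)=F+\cP X$. Now $\D_jH$ is a Hankel matrix and $\cP Q^0=0$. So by \eqref{ent},
$$
\D_jH=\cP\D_jQ-\cP\D_jQ^0=\cP\D_jQ-b_j(F+\cP X)+Fb_j'.
$$
Therefore $\|\D_jH\|_p\le c_p\e$ and $\|\D_jQ^0\|_p\le c_p\e$.

Finally, \eqref{ent} and \eqref{wts} yield
\begin{align*}
(\D_jQ'')_{mn}&=m(\D_jB)_{mn}+b_jB_{m+1,n},\\
(\D_jQ^0)_{mn}&=(m+n+1)(\D_jB)_{mn}+b_jB_{m+1,n}-B_{m,n+1}b_j'.
\end{align*}
Eliminating $\D_jB$, we find that
$$
\D_jQ''=\cM\big(\D_jQ^0-b_jS^*B+BSb_j'\big)+b_jS^*B.
$$
Hence, $\|\D_jQ''\|_p\le c_p\e$ and $\|\D_jQ'\|_p\le c_p\e$.

The matrix of $U_jQ''-Q''R_j$ consists of $\D_jQ''$ and the row with index $-1$, whose entries are $b_jQ''_{0n}=0$. The matrix of $T_jQ'P_+-Q'P_+V_j$ consists of $\D_jQ'$ and the column with index $-1$, whose entries are $-Q'_{m0}b_j'=-B_{m0}b_j'$. This column has $\bS_p$ norm at most $\|B\|_p$. $\bl$

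\section{\bf Lipschitz functions of pairs of contractions}
\label{pairs}

In this section we prove the main result. For $Q=I$ it solves the problem stated in the Introduction.

\begin{thm}
\label{main}
Let $1<p<\infty$ and let $f$ be analytic in $\dd^2$ with $\|f\|_\Li<\infty$. Suppose that $T$ and $R$ are pairs of commuting contractions and $Q$ is a bounded operator. Then
$$
\|f(T_1,T_2)Q-Qf(R_1,R_2)\|_p\le c_p\|f\|_\Li\max_j\|T_jQ-QR_j\|_p.
$$
\end{thm}

The first lemma is the known form of And\^o's theorem in the Berger--Coburn--Lebow model, see \cite{BCL} and \cite{DSS}. We include the short proof.

\begin{lem}
\label{bcl}
Let $T_1$ and $T_2$ be commuting operators on $\h$ of norm less than $1$. Then there are complementary pencils $a_j+\la b_j$ on a space $E$ and a contraction $\Lambda:\h\to E$ such that $Jx\df\{\Lambda(T_1T_2)^mx\}_{m\ge0}$ is an isometry and $JT_j=(a_j+b_jS^*)J$.
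\end{lem}

\Pf Let $D_j=(I-T_j^*T_j)^{1/2}$ and $E=\h\oplus\h\oplus\ell^2$. The vectors $\Lambda x\df(D_1x,D_2T_1x,0)$ and $(D_1T_2x,D_2x,0)$ both have squared norm $\|x\|^2-\|T_1T_2x\|^2$. So $J$ is an isometry, and some unitary operator $u$ on $E$ takes the first vector to the second for all $x$. Let $P$ be the projection of $E$ onto the first summand. Then
$$
\Lambda T_1=u^*P^\perp\Lambda+u^*P\Lambda T_1T_2,\qquad\Lambda T_2=Pu\Lambda+P^\perp u\Lambda T_1T_2.
$$
It remains to take $\tau_1(\la)=u^*(P^\perp+\la P)$ and $\tau_2(\la)=(P+\la P^\perp)u$. $\bl$

\begin{lem}
\label{han}
Let $T$ and $R$ be given by \eqref{mod} and let $H=\Gamma_h$ be a decaying Hankel matrix. Then for every polynomial $f$,
$$
\|f(T)H-Hf(R)\|_p\le c_p\|f\|_\Li\max_j\|\D_jH\|_p.
$$
\end{lem}

\Pf Up to a constant term, $f$ is the sum of $f(z)-f(0,z_2)$ and $f(0,z_2)-f(0,0)$. So by symmetry, we may assume that $f$ is divisible by $z_1$.

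Let ${\bf z}_j(\la)$ be left multiplication by $\tau_j(\la)$ and let ${\bf w}_j(\la)$ be right multiplication by $\tau'_j(\la)$. These are four commuting polynomials in $\la$, and ${\bf z}_1{\bf z}_2={\bf w}_1{\bf w}_2=\la$. In the notation of Subsection 2.3, $T_j\Gamma_h=\Gamma_{{\bf z}_j\cdot h}$ and $\Gamma_hR_j=\Gamma_{{\bf w}_j\cdot h}$. Hence,
$$
f(T)H-Hf(R)=\Gamma_{(f({\bf z})-f({\bf w}))\cdot h}.
$$

For $\la\in\T$, the Laurent polynomial $f_\la(\zeta)\df f(\zeta,\la/\zeta)$ has Lipschitz constant at most $\|f\|_\Li$ on $\T$. Put $G(\la)\df(\dg f_\la)(\tau_1(\la),\tau_1'(\la))$. Then
\begin{equation}
\label{fac}
f({\bf z})-f({\bf w})=G\,({\bf z}_1-{\bf w}_1)\quad\mbox{on}\quad\T.
\end{equation}
By Lemma \ref{dd}, $G(\la)$ has norm at most $c_p\|f\|_\Li$ on $\bS_p$.

Let us verify that $G$ is an analytic polynomial in $\la$. It suffices to consider $f=z_1^kz_2^l$ with $k\ge1$, for which $f_\la(\zeta)=\la^l\zeta^{k-l}$. If $k\ge l$, the assertion is clear. If $N=l-k>0$, then
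$$
G=-\la^l\sum_{i=1}^N{\bf z}_1^{-i}{\bf w}_1^{-(N+1-i)}=-\la^{k-1}\sum_{i=1}^N{\bf z}_2^i{\bf w}_2^{N+1-i}.
$$

Thus \eqref{fac} is an identity between polynomials, and $f(T)H-Hf(R)=\Gamma_{G\cdot y}$, where $\Gamma_y=\D_1H$. Lemma \ref{toe} completes the proof. $\bl$

\medskip

{\bf Proof of Theorem \ref{main}.} The Fej\'er means of $f$ converge uniformly and do not increase $\|f\|_\Li$. So we may assume that $f$ is a polynomial. Replacing $T$ and $R$ with $rT$ and $rR$ and letting $r\to1$, we may also assume that all four operators have norm less than $1$.

Apply Lemma \ref{bcl} to $(T_1,T_2)$ and to $(R_1^*,R_2^*)$. Note that if $\tau_j(\la)$ are complementary, then so are $\tau_j(\bar\la)^*$. We obtain isometries $J$ and $J'$ and pairs $\widetilde T$ and $\widetilde R$ of the form \eqref{mod} such that $JT_j=\widetilde T_jJ$ and $R_jJ'^*=J'^*\widetilde R_j$. The matrix $\widetilde Q=JQJ'^*$ decays, and
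$$
g(\widetilde T)\widetilde Q-\widetilde Qg(\widetilde R)=J\big(g(T)Q-Qg(R)\big)J'^*
$$
for every polynomial $g$. It suffices therefore to consider the situation of Theorem \ref{split}.

Let $Q=H+Q'+Q''$ be the splitting given by that theorem. The contribution of $H$ is estimated in Lemma \ref{han}. By \eqref{ext},
\begin{align*}
f(T)Q'-Q'f(R)&=\big(f(T)Q'P_+-Q'P_+f(V)\big)\big|\ell^2(\Z_+,E'),\\
f(T)Q''-Q''f(R)&=P_+\big(f(U)Q''-Q''f(R)\big).
\end{align*}
By Theorems \ref{one} and \ref{split}, both operators have $\bS_p$ norm at most $c_p\|f\|_\Li\,\e$. $\bl$

\section{\bf Commuting dissipative operators}
\label{diss}

In this section we pass from the bidisk to $\C_+^2$. Let $L=(L_1,L_2)$ be maximal dissipative operators with commuting resolvents. Such a pair has a semi-spectral measure ${\mathscr E}$ on $\R^2$, for which $e^{\ri s_1L_1}e^{\ri s_2L_2}=\int e^{\ri s\cdot x}d{\mathscr E}(x)$, $s_1,s_2\ge0$. For $f\in H^\infty(\C_+^2)$ continuous up to the boundary, one puts $f(L)=\int f\,d{\mathscr E}$, see \cite[\S\,3]{AP3}. Bounded pointwise convergence of functions implies weak convergence of the corresponding operators.

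\begin{thm}
Let $L$ and $M$ be two such pairs and suppose that $L_j-M_j\in\bS_p$, $1<p<\infty$. If $f\in H^\infty(\C_+^2)$ and $\|f\|_\Li<\infty$, then
$$
\|f(L)-f(M)\|_p\le c_p\|f\|_\Li\max_j\|L_j-M_j\|_p.
$$
\end{thm}

\Pf Suppose first that $f$ has period $2\pi/s$ in each variable. Then $f(z)=F(e^{\ri sz_1},e^{\ri sz_2})$, where $F$ is analytic in $\dd^2$. By the maximum principle, $\|F\|_\Li=s^{-1}\|f\|_\Li$. Duhamel's formula (see \cite[\S\,5]{AP2})
$$
e^{\ri sL_j}-e^{\ri sM_j}=\ri\int_0^se^{\ri tL_j}(L_j-M_j)e^{\ri(s-t)M_j}\,dt
$$
gives $\|e^{\ri sL_j}-e^{\ri sM_j}\|_p\le s\|L_j-M_j\|_p$. So the result follows from Theorem \ref{main}.

Suppose next that $|f(z)|+|\nabla f(z)|\le\const\prod_j(1+|z_j|)^{-2}$. Put $g_s(z)=\sum_{\nu\in\Z^2}f(z+2\pi\nu/s)$. On the set where $|\operatorname{Re}z_j|\le\pi/s$, $j=1,2$, both $g_s-f$ and its gradient are $O(s^2)$. Hence, $g_s\to f$ boundedly and $\limsup\|g_s\|_\Li\le\|f\|_\Li$ as $s\to0$, and we can pass to the limit.

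In general, we apply this to $f(z)\prod_j(1-\ri\delta z_j)^{-2}$, whose seminorm is at most $\|f\|_\Li+4\delta\|f\|_\infty$, and let $\delta\to0$. $\bl$

\section{\bf Triples of contractions}
\label{trip}

In this section we extend operator norm estimates of \cite{Pe5} to three contractions. For $f$ in the tridisk algebra, let $E_n(f)$ be its uniform distance to the analytic polynomials of degree at most $n$ in each variable. Recall that $f\in B^1_{\infty1}(\T^3)$ if and only if $\sum_k2^kE_{2^k}(f)<\infty$. By Jackson's theorem, $E_n(f)\le\const\|f\|_{\Lambda_\alpha}(n+1)^{-\alpha}$ for $f$ in the H\"older class $\Lambda_\alpha(\T^3)$, $0<\alpha<1$.

\begin{thm}
\label{three}
Let $T$ and $R$ be triples of commuting contractions and let $\e=\max_j\|T_j-R_j\|$. Suppose that $\sum_kE_{2^k}(f)<\infty$. Then $f(T)$ and $f(R)$ exist as norm limits of de la Vall\'ee Poussin means, and
$$
\|f(T)-f(R)\|\le\const\Big(\e E_0(f)+\sum_{k\ge0}\min\{1,2^k\e\}E_{2^k}(f)\Big).
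$$
In particular, for analytic $f$ the left-hand side is at most $\const\|f\|_{B^1_{\infty1}}\e$, and it is at most $c_\alpha\|f\|_{\Lambda_\alpha}\e^\alpha$ for $0<\alpha<1$.
\end{thm}

We use the following result of \cite{Pe5}. {\it If $g$ is a polynomial of degree at most $n$ in each of two variables, then $\|g(T)-g(R)\|\le\const n\|g\|_\infty\max_j\|T_j-R_j\|$ for pairs of commuting contractions.} The first inequality in the next lemma and its proof are taken from \cite{H}.

\begin{lem}
\label{band}
Let $n\ge1$ and let $g$ be a polynomial of degree at most $4n$ in each of three variables. If $g$ is divisible by $z_j^n$ for some $j$, then
$$
\|g(T)\|\le\const\|g\|_\infty\quad\mbox{and}\quad\|g(T)-g(R)\|\le\const n\e\|g\|_\infty.
$$
\end{lem}

\Pf Let $j=3$, $u(\zeta)=\sum_{k=0}^{n-1}\zeta^k$, and $v(\zeta)=\sum_{k=0}^{4n}\zeta^k$. The coefficients of $uv$ equal $n$ on $[n,4n]$. Hence,
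\begin{equation}
\label{hz}
g(T)=\frac1n\int_\T u(\bar\la T_3)\,g(T_1,T_2,\la)\,v(\bar\la T_3)\,d{\boldsymbol m}(\la),
\end{equation}
where ${\boldsymbol m}$ is normalized Lebesgue measure. By the Cauchy--Schwarz inequality and Parseval's identity,
$$
\Big\|\int_\T\Big(\sum_kA_k\bar\la^k\Big)F(\la)\Big(\sum_kB_k\bar\la^k\Big)d{\boldsymbol m}\Big\|^2\le\sup_\la\|F(\la)\|^2\sum_k\|A_k\|^2\sum_k\|B_k\|^2.
$$
Together with And\^o's inequality this proves the first estimate. For the second, replace $T$ with $R$ in the three factors of \eqref{hz}, one at a time. For the outer factors use $\|T_3^k-R_3^k\|\le k\e$, and for the middle factor use the result of \cite{Pe5}. $\bl$

\medskip

{\bf Proof of Theorem \ref{three}.} We follow the dyadic scheme of \cite{AP1}. Let $\sigma_k^{(j)}$ be convolution with $W_0+\dots+W_k$ in the $j$th variable. Its norm on the tridisk algebra is at most $3$. Put $\sigma_k=\sigma_k^{(1)}\sigma_k^{(2)}\sigma_k^{(3)}$.

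By telescoping, $\sigma_{k+1}-\sigma_k$ is a sum of three uniformly bounded operators, the $j$th of which contains the factor $\sigma_{k+1}^{(j)}-\sigma_k^{(j)}$. They annihilate the polynomials of degree at most $2^k$ in each variable. So $\sigma_{k+1}f-\sigma_kf$ is a sum of three polynomials of norm at most $\const E_{2^k}(f)$, to which Lemma \ref{band} applies with $n=2^k$. The polynomial $\sigma_0f-f(0)$ has degree at most $1$ in each variable, and its coefficients are bounded by $E_0(f)$. It remains to sum over $k$. $\bl$

\section{\bf Von Neumann's inequality in Schatten--von Neumann norms}
\label{vn}

In this section we apply averaging along antidiagonals to an arbitrary number of contractions. By $C$ we denote absolute constants.

\begin{thm}
\label{tvn}
Let $1\le p<\infty$ and let $T$ and $R$ be $d$-tuples of commuting contractions. Suppose that $X\in\bS_p$ and $T_jX=XR_j$ for all $j$. Then for every polynomial $f$,
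$$
\|f(T)X\|_p\le(Cp^2)^d\|f\|_\infty\|X\|_p.
$$
\end{thm}

The inequality announced in the Introduction is the case $R=T$, $X=I$.

\begin{lem}
\label{rep}
Let $T$ and $R$ be single operators of norm less than $1$. Then there are continuous operator functions $A_{ul}$ and $B_{vl}$ on $\T$, $u,v,l\ge0$, with summable supremum norms, such that
\begin{equation}
\label{repr}
T^kY=\sum_{u,v,l}\int_\T\la^kA_{ul}(\la)YB_{vl}(\la)\,d{\boldsymbol m}(\la),\quad k\ge0,
\end{equation}
for every bounded $Y$ with $TY=YR$. Moreover,
\begin{align*}
\sum_l\int A_{ul}A_{ul}^*\,d{\boldsymbol m}&\le CI,&\sum_l\int B_{vl}^*B_{vl}\,d{\boldsymbol m}&\le CI,\\
\sum_l\int A_{ul}^*A_{ul}\,d{\boldsymbol m}&\le C2^{-u}I,&\sum_l\int B_{vl}B_{vl}^*\,d{\boldsymbol m}&\le C2^{-v}I.
\end{align*}
\end{lem}

\Pf Let $D=(I-T^*T)^{1/2}$ and $D_*=(I-RR^*)^{1/2}$. The maps $Jx=\{DT^mx\}_{m\ge0}$ and $J'x=\{D_*R^{*n}x\}_{n\ge0}$ are isometries, and $JT^kYJ'^*=\{y_{m+n+k}\}$ with $y_s=DT^sYD_*$.

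We factorize $W_l=\varphi_l\psi_l$ as follows. Let $\varphi_0=1$ and $\psi_0=1+\zeta$. For $l\ge1$, let $N=2^{l-1}$, $\kappa=\lceil N/2\rceil$, $\xi=N^{-1/2}\sum_{i=0}^{N-1}\zeta^i$, and
$$
\varphi_l=\zeta^\kappa\xi,\qquad\psi_l=\zeta^{N+1-\kappa}\big(1+\tfrac12\zeta^N\big)\xi.
$$
The coefficients of $\varphi_l$ and $\psi_l$ are at most $2^{(1-l)/2}$. For $l\ge1$, they vanish outside $[2^{l-2},2^{l+1}]$.

Let $\Phi_l(\la)$ be the matrix with $(m,a)$ entry $\la^{m-a}\hat\varphi_l(a)$, and let $\Psi_l(\la)$ be the matrix with $(b,n)$ entry $\la^{n-b}\hat\psi_l(b)$. Then
$$
\int_\T\la^k(\Phi_l\Gamma_y\Psi_l)_{mn}\,d{\boldsymbol m}=\widehat W_l(m+n+k)\,y_{m+n+k}.
$$
This vanishes unless $m,n<2^{l+1}$. Let $P_i$ be as in the proof of Lemma \ref{av}, with $P_i=0$ for $i<0$. Then \eqref{repr} holds for
$$
A_{ul}\df J^*P_{l+1-u}\Phi_lJ,\qquad B_{vl}\df J'^*\Psi_lP_{l+1-v}J'.
$$
Their norms are summable because the entries of $J$ and $J'$ decay exponentially. Finally,
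$$
\int(P_i\Phi_l)(P_i\Phi_l)^*d{\boldsymbol m}=\|\varphi_l\|_{L^2}^2P_i,\qquad
\int(P_i\Phi_l)^*(P_i\Phi_l)\,d{\boldsymbol m}=2^i\operatorname{diag}\{|\hat\varphi_l(a)|^2\}
$$
for $i\ge0$, and similarly for $\Psi_l$. We put $i=l+1-u$ and sum over $l$. Since the supports of the $\hat\varphi_l$, and those of the $\hat\psi_l$, have bounded overlap, the four inequalities follow. $\bl$

\medskip

{\bf Proof of Theorem \ref{tvn}.} We may assume that all the contractions have norm less than $1$. For every polynomial $g$, the operator $g(T)X$ intertwines $T_j$ and $R_j$. So we can apply \eqref{repr} successively in the variables $z_1,\dots,z_d$. We obtain $f(T)X=\sum_{u,v\in\Z_+^d}{\mathcal F}_{uv}X$, where
$$
{\mathcal F}_{uv}Z=\sum_{l\in\Z_+^d}\int_{\T^d}f(\la)\,{\bf A}_{ul}(\la)\,Z\,{\bf B}_{vl}(\la)\,d{\boldsymbol m}(\la),
$$
$$
{\bf A}_{ul}(\la)=A^{(1)}_{u_1l_1}(\la_1)\cdots A^{(d)}_{u_dl_d}(\la_d),\qquad{\bf B}_{vl}(\la)=B^{(d)}_{v_dl_d}(\la_d)\cdots B^{(1)}_{v_1l_1}(\la_1).
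$$
The bounds of Lemma \ref{rep} multiply, as one sees by summing and integrating in one variable at a time.

By the Cauchy--Schwarz inequality, the first two bounds give $\|{\mathcal F}_{uv}Z\|\le C^d\|f\|_\infty\|Z\|$. In the same way the last two bounds give
$$
\|{\mathcal F}_{uv}Z\|_1\le C^d2^{-(|u|+|v|)/2}\|f\|_\infty\|Z\|_1
$$
for $Z$ of rank one, and hence for all $Z\in\bS_1$. Here $|u|=\sum_ju_j$. By interpolation, the norm of ${\mathcal F}_{uv}$ on $\bS_p$ is at most $C^d2^{-(|u|+|v|)/(2p)}\|f\|_\infty$. Summation over $u$ and $v$ gives the result. $\bl$

\begin{cor}
Let $1\le p<\infty$ and let $T_1,\dots,T_d,R_1,\dots,R_d$ be mutually commuting contractions. Then for every polynomial $f$,
$$
\|f(T)-f(R)\|_p\le(Cp^2)^d\|f\|_\Li\max_j\|T_j-R_j\|_p.
$$
\end{cor}

\Pf We have $f(T)-f(R)=\sum_j\int_0^1(\partial_jf)\big(R+t(T-R)\big)(T_j-R_j)\,dt$. Apply Theorem \ref{tvn} with $X=T_j-R_j$ and with both tuples equal to $R+t(T-R)$. $\bl$

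\end{document}
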